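\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\Ind}{\mathbf{1}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\LSI}{LSI}
\DeclareMathOperator{\Tal}{T}
\DeclareMathOperator{\AT}{AT}

\begin{document}

\title{\Large Logarithmic Sobolev inequalities for Gibbs measures\\ on Carnot groups at arbitrary coupling}
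\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent\textbf{Abstract}: {\em
Inglis and Papageorgiou proved a $q$-logarithmic Sobolev inequality for lattice spins in the Heisenberg group with phase $d^p$ and a quadratic interaction that is small and of a prescribed sign. We remove both restrictions, on every Carnot group. For $p=2$ the inequality holds in the entire stability region of the model. For $p>2$ it holds at every coupling strength for three of the four sign patterns of the interaction. For the fourth it holds at every strength on $\Z$, while in higher dimensions it can fail through a phase transition.}}

\tableofcontents

\section{Introduction}

A logarithmic Sobolev inequality for a Gibbs measure controls how fast the associated spin dynamics relaxes. For real spins with a uniformly convex Hamiltonian it follows from the Bakry--\'Emery criterion, however strong the interaction is. For spins in the Heisenberg group that criterion is unavailable, and one has had to argue by perturbation from a product measure.

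Inglis and Papageorgiou \cite{IP} considered the formal Hamiltonian
\begin{equation}\label{IPham}
\alpha\sum_i d^p(x_i)+\varepsilon\sum_{i\sim j}\big(d(x_i)+\rho d(x_j)\big)^2+\theta\sum_{i\sim j}\phi_{ij}(x_i,x_j)
\end{equation}
on $\Z^N$. Here $d$ is the Carnot--Carath\'eodory distance from the identity of the Heisenberg group, $p\ge2$, and the $\phi_{ij}$ are bounded with bounded mixed derivatives. Building on the $U$-bounds of Hebisch and Zegarlinski \cite{HZ}, they proved uniqueness and the $(LS_q)$ inequality, $\frac1p+\frac1q=1$, when $\varepsilon\rho>0$ and $\varepsilon,\theta$ are small.

Later work enlarged the class of interactions. Papageorgiou \cite{Pa} weakened the single site hypothesis on $\Z$. Interactions of higher order were treated in \cite{IP2,KP}. Bou Dagher, Qiu, Zegarlinski and Zhang \cite{BQZZ} obtained spectral gap inequalities from weak $U$-bounds. These papers pass from one site to the lattice by the sweeping-out iteration of \cite{Ze}, which contracts when the coupling is small.

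Our purpose is to treat large $\varepsilon$ and both signs of $\varepsilon\rho$. For $p=2$ we obtain the exact range of $(\varepsilon,\rho)$. For $p>2$ we show that no restriction is needed unless $\varepsilon$ and $\rho$ are both negative and $N\geq2$, and that in this last case some restriction is necessary. The spin space may be any Carnot group, and the $\phi_{ij}$ need only be bounded and measurable.

The proof has three parts.
\begin{itemize}
\item When $\varepsilon\rho<0$ the single site measures satisfy no uniform inequality. We prove instead an averaged one, in the spirit of \cite{Pa,BQZZ}, but at every coupling.
\item The law of the radii $r_i=d(x_i)$ need not be log-concave. We find that it becomes so in the variables $r_i^\gamma$, with $\gamma$ chosen according to the sign of the interaction. This is a lattice analogue of the hidden convexity of Dirichlet integrals \cite{BF}, and it yields Talagrand's inequality.
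\item We convert Talagrand's inequality into approximate tensorisation of entropy, including the term in $\theta$. Here we use an auxiliary Gaussian field as in \cite{BB,CE}, conditioning on random sets of spins as in \cite{CLV}, and a bond representation as in \cite{ES}. Transport methods for tensorisation go back to Marton (see \cite{Mar}), and the strongly convex case is treated in \cite{ALZ}.
\end{itemize}

\section{Logarithmic Sobolev inequalities on Carnot groups}

Let $\G$ be a Carnot group of homogeneous dimension $Q\ge2$, with identity $o$, sub-gradient $\nabla$ and bi-invariant Haar measure $dx$. Write $d(x)$ for the Carnot--Carath\'eodory distance from $o$ to $x$, and $B_t=\{d\le t\}$. The word Lipschitz refers to this metric. The following facts can be found in \cite{BLU,VSC}.

The metric is left invariant and geodesic, $|\nabla d|\le1$ a.e., and $|B_t|=t^Q|B_1|$. If $z(\cdot)$ is a unit speed geodesic from $o$ to $z$ and $g$ is Lipschitz, then for a.e.\ $x$
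\begin{equation}\label{path}
|g(xz)-g(x)|\le\int_0^{d(z)}|\nabla g|(xz(t))\,dt .
\end{equation}
Averaging over $z\in B_{2t}$ gives, for $s\geq 1$ and $g_{B_t}$ the mean of $g$ on $B_t$,
\begin{equation}\label{locP}
\int_{B_t}|g-g_{B_t}|^s dx\le 2^Q(2t)^s\int_{B_{3t}}|\nabla g|^sdx .
\end{equation}
We also have the Sobolev inequality $\|g\|_{Q/(Q-1)}\le C\|\nabla g\|_1$.

Put $\Ent_\mu F=\mu(F\log F)-\mu F\log\mu F$.

\begin{definition}
A probability measure $\nu$ on a product of copies of $\G$ satisfies $(LS_s)$ if, for some $C$,
\[
\Ent_\nu|f|^s\le C\sum_i\nu|\nabla_if|^s
\]
for all bounded Lipschitz $f$ depending on finitely many coordinates, and hence on the closure of this class.
\end{definition}

We need three auxiliary inequalities. Let $\partial$ be the Euclidean gradient and $W_2$ the quadratic Wasserstein distance. A probability measure $\mu$ on $\R^n$ satisfies $\LSI(K)$ if $\Ent_\mu F\le\frac K2\mu(|\partial F|^2/F)$. It is enough to test this on bounded Lipschitz $F$ bounded away from $0$. It satisfies $\Tal(K)$ if $W_2^2(F\mu,\mu)\le2K\Ent_\mu F$ for all probability densities $F$. A probability measure $\mu$ on a finite product space satisfies $\AT(K)$ if, for all bounded $F\geq0$,
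\[
\Ent_\mu F\le K\sum_i\mu\Ent_\mu(F\mid x_j,\ j\ne i).
\]
Linearisation shows that $\AT(K)$ implies the same inequality for variances.

\begin{rem}\label{facts}\rm
We collect the known results used below; for (i)--(v) see \cite{BGL,GL,OV}.
\begin{itemize}
\item[(i)] $\Ent F=\bE\Ent(F|\mathcal F)+\Ent\bE(F|\mathcal F)$ for any $\sigma$-field $\mathcal F$. The first term decreases and the second increases with $\mathcal F$.
\item[(ii)] If $c^{-1}\le d\mu'/d\mu\le c$, then $\Ent_{\mu'}\le c\Ent_\mu$ and $\Var_{\mu'}\le c\Var_\mu$, and the best $\LSI$ constants differ by a factor of at most $c^2$.
\item[(iii)] A probability density $e^{-U}$ on an open convex set with $\partial^2U\ge\kappa>0$ satisfies $\LSI(1/\kappa)$.
\item[(iv)] $\LSI(K)$ implies $\Tal(K)$, which implies $\Var_\mu f\le K\mu|\partial f|^2$. This last inequality, together with $\Ent_\mu f^2\le C\mu(|\partial f|^2+f^2)$, implies $\LSI(K')$ with $K'$ depending only on $K$ and $C$.
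\item[(v)] $\LSI$ and $\Tal$ tensorise and pass to Lipschitz images. Thus if a random vector $r$ satisfies either one with constant $K$, and $z$ is an independent standard Gaussian vector, then $Ar+z$ satisfies it with constant $1+\|A\|^2K$ for any matrix $A$.
\item[(vi)] There is $\delta_N>0$ such that, on any finite graph of degree at most $2N$, every probability measure proportional to $\exp(\sum_{i\sim j}w_{ij}(x_i,x_j))\bigotimes_i m_i(dx_i)$ with $\|w_{ij}\|_\infty\le\delta_N$ satisfies $\AT(2)$, whatever the probability measures $m_i$. This is \cite[Corollary 2.3]{CMT}. It is stated there for countable spin spaces, and extends to ours by replacing $w_{ij}$ and $F$ with their conditional expectations on finer and finer finite partitions.
\end{itemize}
\end{rem}

\section{Infinite dimensional setting and main result}

\paragraph{\textit{The Lattice and the Configuration Space:}}
We write $|i-j|$ for the $l^1$ distance on $\Z^N$, and $i\sim j$ when it equals $1$. Sums over $i\sim j$ count each edge once. For $x\in\Omega=\G^{\Z^N}$ let
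\[
r_i=d(x_i),\qquad \bar r_i=\frac1{2N}\sum_{j:j\sim i}r_j .
\]

\paragraph{\textit{Local Specification and Gibbs Measure:}}
Fix $\alpha>0$, $p\ge2$ and $a,b,\theta\in\R$. Put $q=p/(p-1)$ and $V(r)=\alpha r^p+ar^2$. Let $\Phi=(\phi_{ij})_{i\sim j}$ be measurable functions on $\G^2$ with $|\phi_{ij}|\le1$. For finite $\Lambda\subset\Z^N$ and $\omega\in\Omega$ define
\[
U_\Lambda^\omega=\sum_{i\in\Lambda}V(r_i)+b\sum_{\substack{i\sim j\\ \{i,j\}\cap\Lambda\ne\emptyset}}r_ir_j,\qquad
H_\Lambda^\omega=\sum_{\substack{i\sim j\\ \{i,j\}\cap\Lambda\ne\emptyset}}\phi_{ij}(x_i,x_j),
\]
where $x_j=\omega_j$ off $\Lambda$, and let
\[
\E_\Lambda^\omega(dx_\Lambda)=(Z_\Lambda^\omega)^{-1}e^{-U_\Lambda^\omega-\theta H_\Lambda^\omega}dx_\Lambda .
\]
We often omit $\omega$, and write $\E_i=\E_{\{i\}}$. A superscript $0$, as in $\E_\Lambda^0$, means that $\theta=0$. With $b_-=\max(-b,0)$, the partition functions are finite under the stability condition
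\begin{equation}\label{S}
p>2,\qquad\text{or}\qquad p=2\ \text{ and }\ \alpha+a>Nb_- .
\end{equation}
A probability measure $\nu$ on $\Omega$ is a \emph{Gibbs measure} if $\nu\E_\Lambda=\nu$ for all finite $\Lambda$. It is \emph{tempered} if $\sup_i\nu(r_i)<\infty$.

Symmetrising the edge term in \eqref{IPham} gives
\begin{equation}\label{dict}
a=N\varepsilon(1+\rho^2),\qquad b=2\varepsilon\rho .
\end{equation}
The single site computations of \cite{IP} use $a=2N\varepsilon$ instead. Working with $(a,b)$ covers both conventions.

\begin{theorem}\label{main}
Suppose that one of the following holds:
\begin{itemize}
\item[\rm(a)] $p=2$ and $\alpha+a>Nb_-$;
\item[\rm(b)] $p>2$ and $b\le0$;
\item[\rm(c)] $p>2$, $b>0$ and $a>-a_*(b)$, where $a_*$ is the strictly positive, non-increasing function in \eqref{astar} (so every $a\ge0$ is allowed);
\item[\rm(d)] $p>2$ and $N=1$.
\end{itemize}
Then there is $\theta_0>0$, independent of $\Phi$, such that for $|\theta|<\theta_0$ there is exactly one tempered Gibbs measure $\nu$, and $\nu$ satisfies $(LS_s)$ for every $s\in[q,2]$. If $b\ge0$, then $\nu$ is the only Gibbs measure.
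\end{theorem}

The next result shows that (a) is exact, and that the quadrant $a<0<b$ cannot be added to (b) and (c).

\begin{theorem}\label{sharp}
Let $\theta=0$.
\begin{itemize}
\item[\rm(i)] If $p=2$ and $\alpha+a\le Nb_-$, then either some single site partition function is infinite or there is no tempered Gibbs measure.
\item[\rm(ii)] Let $p>2$, $N\ge2$ and $a_0<0<b_0$ with $Nb_0/|a_0|>1-2^{-(p-2)/p}$. For $(a,b)=\beta(a_0,b_0)$ and all large $\beta$ there is more than one tempered Gibbs measure, and one of them fails $(LS_s)$ for every $s>1$.
\end{itemize}
\end{theorem}

In terms of \eqref{IPham} and \eqref{dict}, the two theorems give the following.

\begin{corollary}
For $p=2$ the conclusion of Theorem \ref{main} holds if and only if
\[
\alpha+N\min\{\varepsilon(1+\rho^2),\varepsilon(1+\rho)^2\}>0 .
\]
For $p>2$ it holds for all $\varepsilon,\rho\in\R$ unless $\varepsilon<0$, $\rho<0$ and $N\ge2$. In that case it holds for small $|\varepsilon|$, and it fails for $\rho=-1$ and large $|\varepsilon|$.
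\end{corollary}

Linearisation and the Herbst argument \cite{BZ} give the usual consequences.

\begin{corollary}
The measure $\nu$ of Theorem \ref{main} satisfies $\Var_\nu f\le C\sum_i\nu|\nabla_if|^2$. If $\sum_i|\nabla_if|^q\le1$, then $\nu(|f-\nu f|\ge t)\le2e^{-ct^p}$.
\end{corollary}

\begin{rem}\rm
The range $[q,2]$ cannot be enlarged. Testing with $1+tf$, $t\to0$, excludes $s>2$. For $1<s<q$ the Herbst argument would contradict the bound $\nu(r_0\ge t)\ge ce^{-Ct^p}$, which follows from $\nu\E_0=\nu$.

A bound on $\theta$ is needed when $N\ge2$. Indeed, if $-\phi_{ij}$ is the product of the signs of the first horizontal coordinates of $x_i$ and $x_j$, these signs form an Ising model independent of the radii.
\end{rem}

\begin{rem}\rm
For $p>2$ and $N\geq2$ we do not locate the phase boundary inside the quadrant $a<0<b$. For $b<0$ we make no claim about Gibbs measures that are not tempered.
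\end{rem}

In Sections 4--6 we assume \eqref{S} and $|\theta|\le1$. Constants $C,c>0$ may depend on $\G,N,p,s,\alpha,a,b$. They do not depend on $\Lambda,\omega,\Phi,\theta$, the site or the test function.

\section{Results for the single site measure}

The measure $\E_i^0$ has density $e^{-u(r_i)}/Z_i$, where
\[
u(r)=V(r)+2Nb\,\bar r_i\,r .
\]
The density of $\E_i$ with respect to $\E_i^0$ lies between $e^{-4N|\theta|}$ and $e^{4N|\theta|}$.

For $b<0$ these measures have no uniform spectral gap. A horizontal coordinate $f$ has $|\nabla f|=1$ and $\E_i^0f=0$, while $\E_i^0|f|^s=c\,\E_i^0r_i^s\to\infty$ as $\bar r_i\to\infty$. The following averaged inequality is the substitute. Throughout, $s\in[q,2]$.

\begin{theorem}\label{single}
Let $\nu$ be a Gibbs measure with $\sup_j\nu(r_j^p)<\infty$. For every bounded Lipschitz $f$ depending on finitely many coordinates,
\[
\sum_i\nu\Ent_{\E_i}|f|^s\le C\sum_j\nu|\nabla_jf|^s .
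\]
\end{theorem}

We begin with the radius, whose fluctuations are uniformly bounded.

\begin{lemma}\label{radius}
If $p>2$, then for each $\kappa>0$ we can write $V=V_1+V_2$ with $V_1''\ge\kappa$ and $V_2$ bounded. For all $p\geq2$ there is $\sigma$ such that, for all $k\ge0$ and $t\in\R$, the probability measure on $(0,\infty)$ proportional to $r^{Q-1}e^{-V(r)-kr^2+tr}dr$ satisfies $\LSI(\sigma^2)$. In particular its variance is at most $\sigma^2$, and its centred $p$-th absolute moment is at most $C$.
\end{lemma}

\begin{proof}
Let $\chi$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put $V_2(r)=-(\frac\kappa2+|a|)r^2\chi(r/R)$. Then $V_1''\ge\kappa$ on $(0,R]$. Since $V_2''$ is bounded independently of $R$ and $V''\to\infty$, the same holds on $[R,\infty)$ for large $R$. For $p=2$ we have $V''=2(\alpha+a)>0$. Now use Remark \ref{facts} (ii), (iii) and the convexity of $-\log r$. The moment bound follows from the Herbst argument.
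\end{proof}

The $U$-bound in \cite{IP} rests on an upper bound for the sub-Laplacian of $d$. We replace it by an argument that uses only geodesics and volume growth.

\begin{lemma}\label{annulus}
Let $\ell>0$, $M\ge1$ and $h=\ell^{-1}\log(2\cdot3^Q)$. Let $g\ge0$ be Lipschitz on $\G$ and supported in $\mathcal A=\{t_1\le d\le t_2\}$, where $t_1\ge3h$. If $\ell\le u'\le M\ell$ on $[t_1-3h,t_2+3h]$, then
\[
\ell\int g\,e^{-u(d)}dx\le C(Q,M)\int|\nabla g|\,e^{-u(d)}dx .
\]
\end{lemma}

\begin{proof}
Given $x\in\mathcal A$, move a distance $2h$ along a geodesic towards $o$. On the ball of radius $h$ about the point reached we have $d\le d(x)-h$. So the set of $z\in B_{3h}$ with $d(xz)\le d(x)-h$ has measure at least $|B_h|$, and
\[
|B_h|\,g(x)\le\int_{B_{3h}}\Big(g(xz)\Ind_{\{d(xz)\le d(x)-h\}}+|g(xz)-g(x)|\Big)dz .
\]
Multiply by $e^{-u(d(x))}$ and integrate over $\mathcal A$. In the first term $e^{-u(d(x))}\le e^{-\ell h}e^{-u(d(xz))}$. In the second use \eqref{path} and $e^{-u(d(x))}\le e^{3M\ell h}e^{-u(d(xz(t)))}$. Right invariance of $dx$ gives
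\[
\int ge^{-u(d)}\le3^Qe^{-\ell h}\int ge^{-u(d)}+3^{Q+1}h\,e^{3M\ell h}\int|\nabla g|e^{-u(d)} .
\]
Since $3^Qe^{-\ell h}=\frac12$, the lemma follows.
\end{proof}

\begin{lemma}\label{Ubound}
There is $\vartheta\in(0,1)$ such that for all bounded Lipschitz $g$
\[
\E_i(r_i^p|g|^s)\le C\,\E_i|\nabla_ig|^s+(C+\vartheta\,\bar r_i^{\,p})\,\E_i|g|^s .
\]
\end{lemma}

\begin{proof}
Choose $\vartheta\in(0,1)$, requiring $\alpha+a>Nb_-/\vartheta$ if $p=2$. For $r\ge\vartheta\bar r_i$ we have $-b_-r/\vartheta\le b\bar r_i\le|b|r/\vartheta$. Hence there are $c_1,c_2>0$ and $R_0\ge1$, independent of $\omega$, such that
\[
c_1r^{p-1}\le u'(r)\le c_2r^{p-1}\qquad\text{for }r\ge R:=\vartheta\bar r_i+R_0 .
\]
Enlarge $R_0$ so that $c_1R_0^{p-1}\ge3\log(2\cdot3^Q)$.

Put $\xi=(r_i-R-1)_+$ and $\chi_k=(1-|\xi-k|)_+$ for $k\ge1$. Then $\sum_kk\chi_k=\xi$ and $\sum_kk|\nabla_i\chi_k|\le2\xi+1$ a.e. Lemma \ref{annulus} applies to $\chi_k|g|^s$ with
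\[
t_1=R+k,\quad t_2=R+k+2,\quad \ell=c_1(R+k-1)^{p-1},\quad M=5^{p-1}c_2/c_1,
\]
because $3h\le1$. On the support of $\chi_k$ we have $\ell\ge c\,\xi^{p-1}$. Multiplying by $k$ and summing, we get
\[
\E_i^0(\xi^p|g|^s)\le C\,\E_i^0\big(\xi|g|^{s-1}|\nabla_ig|+(1+\xi)|g|^s\big).
\]
The exponent dual to $s$ is at most $p$. So by Young's inequality the right-hand side is at most $\frac12\E_i^0(\xi^p|g|^s)+C\E_i^0(|\nabla_ig|^s+|g|^s)$. Absorbing the first term and changing measure,
\[
\E_i(\xi^p|g|^s)\le C\,\E_i(|\nabla_ig|^s+|g|^s).
\]
Finally, $r_i\le\vartheta\bar r_i+R_0+1+\xi$, so convexity gives $r_i^p\le\vartheta\bar r_i^{\,p}+C(1+\xi^p)$.
\end{proof}

For $\nu$ and $f$ as in Theorem \ref{single}, set
\[
\mathcal W_i=1+r_i^p+\bar r_i^{\,p},\qquad \mathcal D_i=\sum_j\vartheta^{|i-j|/2}\,\nu|\nabla_jf|^s .
\]

\begin{lemma}\label{weakSG}
The function $g=f-\E_i^0f$ satisfies $\nu(\mathcal W_i|g|^s)\le C\mathcal D_i$.
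\end{lemma}

\begin{proof}
We have $\nabla_ig=\nabla_if$, and for $j\ne i$
\[
\nabla_j\E_i^0f=\E_i^0\nabla_jf-b\,\Ind_{\{j\sim i\}}\Cov_{\E_i^0}(f,r_i)\,\nabla d(x_j).
\]
By H\"older's inequality and Lemma \ref{radius}, $|\Cov_{\E_i^0}(f,r_i)|^s\le C\E_i^0|g|^s$. Thus $g$ is bounded and Lipschitz. Since $\E_i^0\le C\E_i$ and $\nu\E_i=\nu$,
\begin{equation}\label{gradg}
\nu|\nabla_jg|^s\le C\nu|\nabla_jf|^s+C\,\Ind_{\{j\sim i\}}\nu|g|^s .
\end{equation}

The numbers $X_j=\nu(r_j^p|g|^s)$ are bounded in $j$. Lemma \ref{Ubound} at the site $j$ gives
\[
X_j\le\frac{\vartheta}{2N}\sum_{k:k\sim j}X_k+C\nu|\nabla_jg|^s+C\nu|g|^s .
\]
Multiply by $\vartheta^{|i-j|/2}$ and sum over $j$. The first term on the right contributes at most $\vartheta^{1/2}$ times the left-hand side. With \eqref{gradg} we obtain
\begin{equation}\label{absorb}
\nu(\mathcal W_i|g|^s)\le C_1\mathcal D_i+C_1\nu|g|^s .
\end{equation}

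Put $L=2C_1$, and consider boundary conditions with $\bar r_i^{\,p}\le L$. Regard $f$ as a function of $x_i$. Lemma \ref{Ubound} with $\theta=0$ shows that, for a large constant $t$,
\[
\E_i^0\big(\Ind_{\{r_i>t\}}|f-f_{B_t}|^s\big)\le C\E_i^0|\nabla_if|^s+\tfrac12\E_i^0|f-f_{B_t}|^s .
\]
The oscillation of $u$ on $[0,3t]$ is bounded, so \eqref{locP} bounds the contribution of $\{r_i\le t\}$ by $C\E_i^0|\nabla_if|^s$. Hence $\E_i^0|g|^s\le2^s\E_i^0|f-f_{B_t}|^s\le C\E_i^0|\nabla_if|^s$ for these boundary conditions. For all others $\mathcal W_i\geq L$. Therefore
\[
\nu|g|^s\le C\nu|\nabla_if|^s+L^{-1}\nu(\mathcal W_i|g|^s).
\]
Insert this into \eqref{absorb}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{single}]
We first check an inequality of Rothaus type: for any probability measure $\mu$ and constant $k$,
\begin{equation}\label{Roth}
\Ent_\mu|k+g|^s\le C\big(\Ent_\mu|g|^s+\mu|g|^s\big).
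\end{equation}
Normalise $\mu|g|^s=1$ and let $F=|k+g|^s$. For every $t>0$ we have $\Ent_\mu F\le\mu(F\log(F/t)-F+t)$. Take $t=\max(1,|k|^s)$. The integrand is then at most $C+C|g|^s\log(e+|g|^s)$. This is clear for $|k|\le1$. For $|k|>1$ it follows from
\[
|1+z|^s\log|1+z|^s-|1+z|^s+1\le C|z|^s\log(e+|z|^s),\qquad z=g/k,
\]
which holds because the left-hand side is $O(z^2)$ at $0$ and $s\le2$. As $v\log(e+v)\le v\log v+e$, we obtain \eqref{Roth}.

Now take $g=f-\E_i^0f$, fix the boundary condition, and normalise $\E_i^0|g|^s=1$. As in \cite{HZ,IP}, apply the Jensen and Sobolev inequalities to the probability density $G=|g|^se^{-u}/Z_i$:
\[
\int G\log G\le Q\log\|G\|_{Q/(Q-1)}\le C\int|\nabla G|\le C\,\E_i^0\big(|\nabla_ig|^s+(1+|u'|)|g|^s\big).
\]
Moreover $\Ent_{\E_i^0}|g|^s=\int G\log G+\E_i^0(|g|^su)+\log Z_i$. We have $|u|+|u'|\le C\mathcal W_i$. Also $\log Z_i\le C(1+\bar r_i^{\,2})$, because $V(r)\ge cr^2-C$. By homogeneity, then,
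\[
\Ent_{\E_i^0}|g|^s\le C\,\E_i^0\big(|\nabla_if|^s+\mathcal W_i|g|^s\big).
\]
Remark \ref{facts} (ii), \eqref{Roth} and Lemma \ref{weakSG} now give $\nu\Ent_{\E_i}|f|^s\le C\mathcal D_i$. Sum over $i$.
\end{proof}

\section{Results for the radial measures}

Let $\mathcal R_\Lambda^\omega$ be the law of $r=(r_i)_{i\in\Lambda}$ under $\E_\Lambda^{0,\omega}$. Its density on $(0,\infty)^\Lambda$ is proportional to $e^{-U_\Lambda^\omega}\prod_ir_i^{Q-1}$. We show that in all four cases of Theorem \ref{main} the following hypothesis is satisfied.
\begin{itemize}
\item[\textbf{(H):}] There is $K$ such that $\mathcal R_\Lambda^\omega$ satisfies $\Tal(K)$ for all finite $\Lambda$ and all $\omega$.
\end{itemize}
For $0<\gamma<2$ define
\begin{align*}
\mathfrak m(\gamma)&=\inf_{r>0}\big\{\alpha p(p-\gamma)r^{p-2}+\gamma(Q-\gamma)r^{-2}\big\},\\
\kappa(\gamma)&=\mathfrak m(\gamma)+2a(2-\gamma)-2N|b|\min(\gamma,2-\gamma).
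\end{align*}

\begin{proposition}\label{hidden}
If $b(1-\gamma)\ge0$ and $\kappa(\gamma)>0$ for some $\gamma\in(0,2)$, then {\rm\textbf{(H)}} holds.
\end{proposition}

\begin{proof}
In the variables $r_i^\gamma$ the measure $\mathcal R=\mathcal R^\omega_\Lambda$ has density proportional to $e^{-\Psi}$, where
\[
\Psi=U_\Lambda^\omega-(Q-\gamma)\sum_i\log r_i .
\]
Let $r(t)$, $0\le t\le1$, be a path along which every $r_i^\gamma$ is affine, so that $\ddot r_i=(1-\gamma)\dot r_i^2/r_i$. Then
\[
\frac{d^2}{dt^2}r_i^k=k(k-\gamma)r_i^{k-2}\dot r_i^2,\qquad \frac{d^2}{dt^2}\log r_i=-\gamma\frac{\dot r_i^2}{r_i^2}.
\]
The boundary terms $b\,d(\omega_j)r_i$ are convex in $t$, since $b(1-\gamma)\ge0$. For an edge inside $\Lambda$,
\begin{align*}
\frac{d^2}{dt^2}(b\,r_ir_j)&=2b\,\dot r_i\dot r_j+|b||1-\gamma|\Big(\frac{r_j}{r_i}\dot r_i^2+\frac{r_i}{r_j}\dot r_j^2\Big)\\
&\ge-2|b|\big(1-|1-\gamma|\big)|\dot r_i\dot r_j|\ \ge\ -|b|\min(\gamma,2-\gamma)(\dot r_i^2+\dot r_j^2).
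\end{align*}
Summing, $\ddot\Psi\ge\kappa(\gamma)|\dot r|^2$.

Next, $|r_i(\frac34)-r_i(\frac14)|\ge c_\gamma|r_i(1)-r_i(0)|$ for some $c_\gamma>0$. Indeed, the ratio of the two differences is a positive continuous function of $r_i(0)^\gamma/(r_i(0)^\gamma+r_i(1)^\gamma)\in[0,1]$, with limit $\frac12$ at the midpoint. Consequently, with $c=\kappa(\gamma)c_\gamma^2/2$,
\[
\Psi(r(0))+\Psi(r(1))-2\Psi(r(\tfrac12))=\int_0^1\min(t,1-t)\,\ddot\Psi\,dt\ge c\,|r(1)-r(0)|^2 .
\]

We conclude as in \cite{BL}. Let $f,g$ be bounded and continuous, with $g(r)-f(r')\le c|r-r'|^2$ for all $r,r'$. Apply the Pr\'ekopa--Leindler inequality in the variables $r_i^\gamma$ to $e^{g-\Psi}$, $e^{-f-\Psi}$ and $e^{-\Psi}$. It gives $\mathcal R(e^g)\mathcal R(e^{-f})\le1$. For a probability density $F$, the entropy inequality and Jensen's inequality yield
\[
\mathcal R(Fg)-\mathcal R(f)\le\Ent_{\mathcal R}F+\log\mathcal R(e^g)+\log\mathcal R(e^{-f})\le\Ent_{\mathcal R}F .
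\]
By Kantorovich duality, $c\,W_2^2(F\mathcal R,\mathcal R)\le\Ent_{\mathcal R}F$.
\end{proof}

\begin{corollary}\label{abc}
Hypothesis {\rm\textbf{(H)}} holds in cases {\rm(a)}, {\rm(b)} and {\rm(c)} of Theorem \ref{main}, with
\begin{equation}\label{astar}
a_*(b)=\sup_{0<\gamma\le1}\frac{\mathfrak m(\gamma)-2Nb\gamma}{2(2-\gamma)} .
\end{equation}
\end{corollary}

\begin{proof}
For $p=2$ we have $\mathfrak m(\gamma)=2\alpha(2-\gamma)$. If $b\le0$, take $\gamma=1$, for which $\kappa=2(\alpha+a-N|b|)>0$. If $b>0$, take $\gamma$ near $0$, where $\kappa(\gamma)\to4(\alpha+a)>0$.

For $p>2$, the weighted arithmetic-geometric mean inequality and $Q\ge2$ give
\[
\mathfrak m(\gamma)\ge c\,\big(\gamma(2-\gamma)\big)^{1-2/p}.
\]
If $b\le0$, take $\gamma$ near $2$: the other terms of $\kappa(\gamma)$ are $O(2-\gamma)$. If $b>0$, the condition $a>-a_*(b)$ says exactly that $\kappa(\gamma)>0$ for some $\gamma\le1$. Taking $\gamma$ small shows that $a_*(b)>0$.
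\end{proof}

In a bounded volume the stronger inequality $\LSI$ is always available.

\begin{lemma}\label{block}
For each $n$ there is $K_n$ such that $\mathcal R_\Lambda^\omega$ satisfies $\LSI(K_n)$ for all $\omega$ and all $|\Lambda|\le n$.
\end{lemma}

\begin{proof}
For $p>2$ use Lemma \ref{radius} with $\kappa=2N|b|+1$, and Remark \ref{facts} (ii), (iii). For $p=2$ put $\lambda=\alpha+a$. If $b\le0$, then $\partial^2U_\Lambda^\omega\ge2(\lambda-N|b|)>0$.

Suppose that $p=2$ and $b>0$. Write $\mathcal R=\mathcal R_\Lambda^\omega=Z^{-1}e^{-I}m$, where $I\ge0$ is the sum of $b\,r_ir_j$ over the edges inside $\Lambda$ and $m$ is a product probability measure. Then $Z\le1$, and $m$ satisfies $\LSI(1/(2\lambda))$. Let $f$ be bounded and Lipschitz with $\mathcal R(f^2)=1$. Applying the inequality for $m$ to $Z^{-1/2}fe^{-I/2}$ gives
\[
\Ent_{\mathcal R}f^2\le\lambda^{-1}\mathcal R\big|\partial f-\tfrac12f\partial I\big|^2+\mathcal R(f^2I)\le C\,\mathcal R\big(|\partial f|^2+|r|^2f^2\big).
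\]
Since $r\cdot\partial U_\Lambda^\omega\ge2\lambda|r|^2$, integration by parts gives
\[
2\lambda\,\mathcal R(|r|^2f^2)\le nQ+2\mathcal R(f\,r\cdot\partial f)\le nQ+\lambda\,\mathcal R(|r|^2f^2)+\lambda^{-1}\mathcal R|\partial f|^2 .
\]
So $\Ent_{\mathcal R}f^2\le C\mathcal R|\partial f|^2+Cn$. Conclude by Corollary \ref{abc} and Remark \ref{facts} (iv).
\end{proof}

\begin{proposition}\label{oneD}
Hypothesis {\rm\textbf{(H)}} holds in case {\rm(d)} of Theorem \ref{main}.
\end{proposition}

\begin{proof}
We may assume that $b>0$ and, by tensorisation, that $\Lambda$ is an interval. Let $m$ be the probability measure proportional to $r^{Q-1}e^{-V}dr$. The kernel $k(r,r')=e^{-brr'}\in(0,1]$ defines a compact self-adjoint operator on $L^2(m)$. By Jentzsch's theorem its largest eigenvalue $\lambda_1$ is simple, with a positive normalised eigenfunction $\psi$, and the rest of the spectrum has modulus at most some $\lambda_2<\lambda_1$.

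Both $k(r,\cdot)$ and $\psi=\lambda_1^{-1}k\psi$ are decreasing, so Chebyshev's inequality gives $\lambda_1\psi(r)\ge m(k(r,\cdot))\,m(\psi)$. The iterated kernels therefore satisfy $k_2(r,r')\le m(k(r,\cdot))\le C\psi(r)$. Writing $k_L(r,r')=\langle k_2(r,\cdot),k^{L-4}k_2(r',\cdot)\rangle$, we obtain
\[
|k_L(r,r')-\lambda_1^L\psi(r)\psi(r')|\le C\lambda_2^{L-4}\psi(r)\psi(r').
\]
Let $S=\Lambda\cap L\Z$. For a large fixed $L$, Remark \ref{facts} (vi) now shows that the law of $r_S$ under $\mathcal R=\mathcal R_\Lambda^\omega$ satisfies $\AT(2)$.

For $i\in S$ let $\Delta_i=\Lambda\cap(i-L,i+L)$. Given $r_{S\setminus\{i\}}$, the variables in $\Delta_i$ are independent of the others. By convexity of the entropy, $\bar F=\mathcal R(F|r_S)$ satisfies
\[
\mathcal R\Ent(\bar F|r_{S\setminus\{i\}})\le\mathcal R\Ent(F|r_{\Lambda\setminus\Delta_i}).
\]
Hence $\Ent F\le\mathcal R\Ent(F|r_S)+2\sum_{i\in S}\mathcal R\Ent(F|r_{\Lambda\setminus\Delta_i})$. Each site lies in at most two of the $\Delta_i$, so Lemma \ref{block} gives $\LSI(5K_{2L})$. This implies \textbf{(H)}.
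\end{proof}

\section{The logarithmic Sobolev inequality for Gibbs measures}

By Corollary \ref{abc} and Proposition \ref{oneD}, Theorem \ref{main} is a special case of the next theorem. Constants may now depend also on the constant in \textbf{(H)}.

\begin{theorem}\label{general}
Assume \eqref{S} and {\rm\textbf{(H)}}. There are $\theta_0,K>0$ such that, for $|\theta|<\theta_0$, every $\E_\Lambda^\omega$ satisfies $\AT(K)$ and the conclusion of Theorem \ref{main} holds.
\end{theorem}

\subsection{Lemmata}

The proof of the first lemma follows that of the detectability lemma in \cite{AAV}.

\begin{lemma}\label{decay}
Let $\mu$ be a probability measure on $\G^\Lambda$ whose density with respect to a product measure is a product of positive nearest neighbour factors. Suppose that $\mu$ satisfies $\AT(K)$, and put $\zeta^2=4N^2K/(1+4N^2K)$. If $f,h\in L^2(\mu)$ depend on sets of sites at distance at least $n$, then
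\[
|\Cov_\mu(f,h)|\le\zeta^{n-1}(\Var_\mu f\,\Var_\mu h)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $P_i$ be the conditional expectation given $(x_j)_{j\ne i}$. These are orthogonal projections, and $P_i$ commutes with $P_j$ unless $i\sim j$. Let $P_{\rm ev}$ and $P_{\rm od}$ be their products over the even and the odd sites.

Suppose that $\mu f_0=0$ and $P_{\rm ev}f_0=f_0$. List the odd sites as $j_1,\dots,j_l$, and put $f_k=P_{j_k}f_{k-1}$. For even $i$,
\[
\|(1-P_i)f_k\|\le\|(1-P_i)f_{k-1}\|+\Ind_{\{j_k\sim i\}}\|f_k-f_{k-1}\| .
\]
For odd $i$ we have $(1-P_i)f_l=0$. The variance form of $\AT(K)$ gives
\[
\|f_l\|^2\le K\sum_i\|(1-P_i)f_l\|^2\le4N^2K\sum_k\|f_k-f_{k-1}\|^2=4N^2K\big(\|f_0\|^2-\|f_l\|^2\big).
\]
That is, $\|P_{\rm od}f_0\|\le\zeta\|f_0\|$. The same holds with the parities exchanged.

Now apply $P_{\rm ev}$ and $P_{\rm od}$ alternately to $f-\mu f$, for $n$ steps in all. Each step involves only the $P_i$ with $i$ in the current set of dependence, and enlarges that set by at most one layer. So no step changes the covariance with $h$. Every step after the first multiplies the norm by at most $\zeta$.
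\end{proof}

\begin{lemma}\label{weak}
There is $\theta_1=\theta_1(N)\in(0,1]$ with the following property. Let $|\theta|\le\theta_1$, let $m_i$ be probability measures on $\G$ with $\Var_{m_i}r_i\le\sigma^2$, and let $\mu\propto e^{-\theta H_\Lambda^\omega}\bigotimes_{i\in\Lambda}m_i$. Then $\mu$ satisfies $\AT(2)$, and for all $v\in\R^\Lambda$
\[
\Big|\Var_\mu\langle v,r\rangle-\sum_iv_i^2\Var_{m_i}r_i\Big|\le C|\theta||v|^2 .
\]
\end{lemma}

\begin{proof}
The first claim is Remark \ref{facts} (vi). The conditional law of $x_i$, and hence its marginal law, has density $1+O(\theta)$ with respect to $m_i$. So $|\Var_\mu r_i-\Var_{m_i}r_i|\le C|\theta|$ and $|P_ir_i-m_i(r_i)|\le C|\theta|$. The function $P_ir_i$ depends only on the neighbours of $i$. For $j\ne i$, Lemma \ref{decay} therefore gives
\[
|\Cov_\mu(r_i,r_j)|=|\Cov_\mu(P_ir_i,r_j)|\le C|\theta|\zeta^{|i-j|-2}.
\]
These bounds are summable in $j$.
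\end{proof}

From now on $|\theta|\le\theta_1$. Let $J$ be the adjacency matrix of $\Lambda$. Let $A$ be any real matrix, not necessarily square, with
\begin{equation}\label{A}
A^TA=2N|b|\,\mathrm{Id}-bJ .
\end{equation}
Such matrices exist, and $\|A\|^2\le4N|b|$. Let $x$ have law $\E_\Lambda^\omega$, let $z$ be an independent standard Gaussian vector, and put
\[
y=Ar+z .
\]
We write $\bE$ for expectation under the joint law, $\pi$ for the law of $y$, and $\mu_y$ for the conditional law of $x$ given $y$.

By \eqref{A}, the terms $r_ir_j$ inside $\Lambda$ cancel in the joint density. Thus $\mu_y\propto e^{-\theta H_\Lambda^\omega}\bigotimes_im_{i,y}$, where
\[
m_{i,y}(dx_i)\propto\exp\Big(-V(r_i)-N|b|r_i^2+(A^Ty)_i\,r_i-b\,r_i\sum_{j\notin\Lambda,\ j\sim i}d(\omega_j)\Big)dx_i .
\]
By Lemma \ref{radius}, Lemma \ref{weak} applies to $\mu_y$, to its tilts by $e^{\langle v,r\rangle}$, and to their conditionings on any set of spins.

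\begin{lemma}\label{pin}
Suppose that $\pi$ satisfies $\Tal(K)$. Let $\mathsf S\subset\Lambda$ be a random set, independent of $(x,y)$, with $\bP(i\in\mathsf S)\le\delta$ for all $i$. Then for bounded $F=F(y)\ge0$,
\[
\sum_S\bP(\mathsf S=S)\,\Ent\bE(F|x_S)\le CK(\delta+|\theta|)\Ent_\pi F .
\]
\end{lemma}

\begin{proof}
Let $D$ denote relative entropy, and let $\mu_y^S$ be the marginal of $\mu_y$ on $S$. Given $y$ and $y'$, put $v=A^T(y'-y)$ and $y_t=y+t(y'-y)$. Since $\mu_{y_t}\propto e^{t\langle v,r\rangle}\mu_y$, Taylor's formula gives
\[
D(\mu_y\|\mu_{y'})=\int_0^1(1-t)\Var_{\mu_{y_t}}\langle v,r\rangle\,dt .
\]
The same formula holds after conditioning on $x_S$. Subtract the two by the chain rule, and apply Lemma \ref{weak} in $\Lambda$ and in $\Lambda\setminus S$. The single site variances outside $S$ cancel, leaving
\[
D(\mu_y^S\|\mu_{y'}^S)\le\sigma^2\sum_{i\in S}v_i^2+C|\theta||v|^2 .
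\]
The average of this over $S$ is at most $C(\delta+|\theta|)|y-y'|^2$.

Normalise $\pi F=1$, and let $\Pi$ be an optimal coupling of $F\pi$ and $\pi$. By joint convexity of $D$,
\[
\Ent\bE(F|x_S)=D\Big(\int\mu_y^SF\,d\pi\,\Big\|\int\mu_{y}^S\,d\pi\Big)\le\int D(\mu_y^S\|\mu_{y'}^S)\,d\Pi(y,y').
\]
Average over $S$ and use $\Tal(K)$.
\end{proof}

\begin{lemma}\label{field}
There are $K_0$ and $\theta_0\in(0,\theta_1]$ such that, for $|\theta|<\theta_0$, the measure $\pi$ satisfies $\LSI(3K_0)$ for all $\Lambda$, $\omega$ and $A$.
\end{lemma}

\begin{proof}
Write $\mathcal I(F)=\frac12\pi(|\partial F|^2/F)$.

\emph{Step 1: $\theta=0$.} By \textbf{(H)} and Remark \ref{facts} (v), $\pi$ satisfies $\Tal(C)$. Choose $k$ uniformly in $\Z/L\Z$, and let $\mathsf S$ be the set of sites of $\Lambda$ having some coordinate congruent to $k$. Then $\bP(i\in\mathsf S)\le N/L$. Fix $L$ so large that the right-hand side in Lemma \ref{pin} is at most $\frac12\Ent_\pi F$.

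For each value $S$ of $\mathsf S$, the law of $r_{\Lambda\setminus S}$ given $x_S$ is a product of radial measures on sets of at most $L^N$ sites. By Lemma \ref{block} and Remark \ref{facts} (v), the law of $y$ given $x_S$ satisfies $\LSI(K')$ with $K'=1+4N|b|K_{L^N}$. Averaging Remark \ref{facts} (i) over $S$, we get
\[
\Ent_\pi F\le K'\mathcal I(F)+\tfrac12\Ent_\pi F .
\]
So $\pi$ satisfies $\LSI(K_0)$ with $K_0=2K'$.

\emph{Step 2: small $\theta$.} Fix $\Lambda,\omega,\Phi,A$, and let $K(\theta)$ be the best $\LSI$ constant of $\pi$. By Remark \ref{facts} (ii) it is finite and continuous in $\theta$, and $K(0)\le K_0$.

For each edge meeting $\Lambda$ put $\psi_{ij}=|\theta|-\theta\phi_{ij}\in[0,2|\theta|]$. Take uniform variables $\xi_{ij}$ on $[0,1]$, independent of each other and of $(x,z)$. Let $\eta$ be the set of edges with $\xi_{ij}<1-e^{-\psi_{ij}(x_i,x_j)}$, and let $S_\eta$ be the set of their endpoints in $\Lambda$. The law of $(x,\eta)$ is proportional to
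\[
\E_\Lambda^{0,\omega}(dx)\prod_{\{i,j\}\in\eta}\big(e^{\psi_{ij}(x_i,x_j)}-1\big).
\]
Hence, given $\mathcal F=\sigma(\eta,x_{S_\eta})$, the spins in $\Lambda'=\Lambda\setminus S_\eta$ have law $\E^0_{\Lambda'}$. The columns of $A$ indexed by $\Lambda'$ form a matrix that satisfies \eqref{A} for $\Lambda'$. Up to a translation, the law of $y$ given $\mathcal F$ is therefore covered by Step 1, and
\[
\bE\Ent(F|\mathcal F)\le K_0\,\mathcal I(F).
\]

Let $\mathsf S$ be the set of endpoints in $\Lambda$ of the edges with $\xi_{ij}\le2|\theta|$. It is independent of $(x,y)$, and $\bP(i\in\mathsf S)\le4N|\theta|$. Moreover $\mathcal F\subset\sigma(\xi,x_{\mathsf S})$. Since $\pi$ satisfies $\Tal(K(\theta))$, Remark \ref{facts} (i) and Lemma \ref{pin} give
\[
\Ent_\pi F\le K_0\,\mathcal I(F)+C_2K(\theta)|\theta|\Ent_\pi F .
\]
Put $\theta_0=\min\{\theta_1,(6C_2K_0)^{-1}\}$. If $K(\theta)=3K_0$ for some $|\theta|<\theta_0$, the last inequality gives $K(\theta)\le2K_0$, which is absurd. By continuity, $K(\theta)<3K_0$ on the whole interval.
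\end{proof}

\subsection{Proof of Theorem \ref{general}}

\begin{proof}
Let $|\theta|<\theta_0$.

\emph{Tensorisation.} Let $F=F(x)$ be bounded above and away from $0$, and put $\bar F(y)=\mu_yF$. Then $\partial\bar F=A\Cov_{\mu_y}(F,r)$. Lemma \ref{weak}, applied to the tilts of $\mu_y$, gives $\log\mu_y\,e^{\langle v,r-\mu_yr\rangle}\le C|v|^2$. By the entropy inequality,
\[
\langle v,\Cov_{\mu_y}(F,r)\rangle\le\Ent_{\mu_y}F+C\bar F(y)|v|^2 .
\]
Optimising over $v$ shows that $|\partial\bar F|^2/\bar F\le C\Ent_{\mu_y}F$. Now use in turn Lemma \ref{field}, the property $\AT(2)$ of $\mu_y$, and Remark \ref{facts} (i):
\begin{align*}
\Ent_{\E_\Lambda^\omega}F&=\bE\Ent_{\mu_y}F+\Ent_\pi\bar F\le C\,\bE\Ent_{\mu_y}F\\
&\le2C\sum_{i\in\Lambda}\bE\Ent(F\mid y,\ x_j,\ j\ne i)\le2C\sum_{i\in\Lambda}\E_\Lambda^\omega\Ent_{\E_i}F .
\end{align*}
This is $\AT(K)$. It extends to all bounded $F\ge0$ by adding a small constant.

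\emph{Existence and uniqueness.} Let $\Lambda_n=[-n,n]^N$, and let $\nu_n$ be the measure $\E_{\Lambda_n}^\omega$ with $\omega\equiv o$. Lemma \ref{Ubound} with $g=1$ gives $\max_j\nu_n(r_j^p)\le C+\vartheta\max_j\nu_n(r_j^p)$. Hence $\nu_n(r_j^p)\le C$ for all $n$ and $j$.

Given $\omega$, interpolate linearly between the Hamiltonians in $\Lambda_n$ with boundary conditions $o$ and $\omega$. Each intermediate measure is a local Gibbs measure, for the boundary radii $t\,d(\omega_j)$ and some other potential bounded by $1$. So it satisfies $\AT(K)$. By Lemma \ref{radius}, it then gives each $r_i$ a variance of at most $C$.

Let $F$ be bounded and depend on a finite set $\Sigma\subset\Lambda_n$. The derivative of its expectation along the interpolation is a sum, over boundary edges, of covariances of $F$ with functions of one spin. Lemma \ref{decay} yields
\begin{equation}\label{bc}
|\E_{\Lambda_n}^\omega F-\nu_nF|\le C_\Sigma\|F\|_\infty\,\zeta^n\sum_{j\in\partial\Lambda_n}\big(1+d(\omega_j)\big),
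\end{equation}
where $\partial\Lambda_n$ is the outer boundary.

Integrating \eqref{bc} against $\nu_m$, $m>n$, shows that the finite dimensional marginals of $\nu_n$ converge in total variation. The limit $\nu$ is a Gibbs measure with $\sup_j\nu(r_j^p)<\infty$. Integrating \eqref{bc} against any tempered Gibbs measure shows that it equals $\nu$. It also shows that $\E_{\Lambda_n}F\to\nu F$ in $L^1(\nu)$.

The mean $\E_i^0r_i$ is a non-increasing function of $b\bar r_i$. So if $b\ge0$, then $\E_ir_i\le C$ for all $\omega$, and every Gibbs measure is tempered.

\emph{The inequality.} Let $F=|f|^s$. By $\AT(K)$,
\[
\Ent_\nu F=\nu\Ent_{\E_{\Lambda_n}}F+\Ent_\nu\E_{\Lambda_n}F\le K\sum_i\nu\Ent_{\E_i}F+\Ent_\nu\E_{\Lambda_n}F .
\]
The last term tends to $0$, because $\E_{\Lambda_n}F$ is uniformly bounded and converges to a constant. Theorem \ref{single} now gives $(LS_s)$.
\end{proof}

\section{Sharpness of the hypotheses}

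\begin{proof}[Proof of Theorem \ref{sharp} (i)]
If $\lambda=\alpha+a\le0$, then $Z_{\{i\}}^\omega=\infty$ for $\omega\equiv o$. Otherwise $b<0$ and $0<\lambda\le N|b|$. Suppose that $\nu$ is a tempered Gibbs measure, and let $M_i=\nu(r_i)$. Integration by parts in the radius gives $\E_iu'(r_i)=(Q-1)\E_ir_i^{-1}$. By Jensen's inequality,
\[
2\lambda M_i-|b|\sum_{j:j\sim i}M_j\ge\frac{Q-1}{\sup_jM_j}>0 .
\]
The left-hand side is at most $2N|b|(M_i-\inf_jM_j)$, which is arbitrarily small for suitable $i$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp} (ii)]
Put $r_i=\beta^{1/(p-2)}u_i$ and $B=\beta^{p/(p-2)}$. On a torus $\mathbb T$ of even side the Hamiltonian is $B\sum_{i\sim j}w(u_i,u_j)$, where
\[
w(u,v)=\frac{\alpha(u^p+v^p)+a_0(u^2+v^2)}{2N}+b_0uv .
\]

\emph{Ground states.} Let $w_*$ be the minimum of $w$ on $[0,\infty)^2$. For a constant $k=k(\alpha,p)>0$,
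\[
\min_uw(u,0)=-\frac k{2N}|a_0|^{\frac p{p-2}},\qquad \min_uw(u,u)=-\frac kN(|a_0|-Nb_0)_+^{\frac p{p-2}} .
\]
By hypothesis the first number is the smaller, so no minimiser lies on the diagonal. Let $(u,v)$ and $(u',v')$ be minimisers with $u>v$ and $u'>v'$. Then $v<u'$, since otherwise
\[
w(u,v')+w(u',v)=2w_*-b_0(u-u')(v-v')<2w_* .
\]
By compactness there is a number $u_*$ lying strictly between the two coordinates of every minimiser. Put $\tau_i=\operatorname{sgn}(u_i-u_*)$, and call an edge \emph{bad} if $\tau_i=\tau_j$. There is $\delta>0$ such that $w\ge w_*+\delta$ on every bad edge.

\emph{Bad edges are rare.} Call a unit cube bad if it contains a bad edge. If all cubes are bad, there are at least $2^{1-N}|\mathbb T|$ bad edges. Put $\delta'=2^{1-N}\delta$ and
\[
Z_B=\int e^{-B\sum_{i\sim j}(w(u_i,u_j)-w_*)}\prod_iu_i^{Q-1}du_i .
\]
As $b_0>0$, we have $Z_1\le C^{|\mathbb T|}$. Confining the even and odd spins to small neighbourhoods of the two coordinates of a minimiser gives $Z_B\ge(ce^{-B\delta'/2})^{|\mathbb T|}$. Here $C$ and $c$ do not depend on $B$. So for $B\geq1$ the probability that all cubes are bad is at most
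\[
e^{-(B-1)\delta'|\mathbb T|}Z_1/Z_B\le\big(Ce^{-B\delta'/2}\big)^{|\mathbb T|}.
\]

The torus measure is reflection positive for reflections through hyperplanes of sites. The chessboard estimate \cite{FILS,Bis} then says that $n$ given cubes are all bad with probability at most the $(n/|\mathbb T|)$-th power of the probability that all cubes are bad. Any $n$ edges can be assigned to at least $n/N$ distinct cubes containing them. Hence they are all bad with probability at most $\epsilon^n$, where $\epsilon\to0$ as $\beta\to\infty$.

Since $b>0$, the means of the $r_i$ are bounded uniformly in $\mathbb T$, so the torus measures are tight. Let $\nu$ be a weak limit point. The specification is continuous in $\omega$, so $\nu$ is a translation invariant Gibbs measure. It obeys the same bound $\epsilon^n$, because $\nu(u_i=u_*)=0$.

\emph{Long range order.} Work in a coordinate plane, and take $\beta$ large. Almost surely there is no infinite dual path crossing only bad edges. So if two sites are not joined by a path of good edges, one of them is surrounded by a dual circuit crossing only bad edges. This has probability at most $2\sum_{n\ge4}n(3\epsilon)^n\le\frac18$. The sign $\tau$ alternates along good edges. With $e_1$ the first basis vector, it follows that
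\[
(-1)^{k+l}\,\nu(\tau_{ke_1}\tau_{le_1})\ge\tfrac34\qquad\text{for all }k,l .
\]
Choose a Lipschitz function $\chi$ with $|\chi|\le1$ and $\|\chi(u_0)-\tau_0\|_{L^2(\nu)}\le\frac14$, and let
\[
f_n=\frac1{2n}\sum_{k=1}^{2n}(-1)^k\chi(u_{ke_1}).
\]
Then $|f_n|\le1$, $\nu f_n=0$ and $\Var_\nu f_n\ge\frac14$. Hence $\Ent_\nu(2+f_n)^s$ stays bounded away from $0$, whereas $\sum_i\nu|\nabla_if_n|^s=O(n^{1-s})$. So $(LS_s)$ fails for every $s>1$.

Finally, if $\nu$ were the only Gibbs measure it would have trivial tail \cite[Chapter 7]{Geo}. Then $\Cov_\nu(\chi(u_0),\chi(u_{ke_1}))\to0$, which would force $\Var_\nu f_n\to0$. So there are other Gibbs measures, and all are tempered because $b>0$.
\end{proof}

\end{document}
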